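\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\nvol}{\widehat{\vol}{}^{[t]}}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
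\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\At}{A^{[t]}}
\newcommand{\ninv}{\mathrm{ninv}}

\title{Optimal boundedness of K-semistable adjoint Fano foliated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the ambient varieties of $t$-K-semistable adjoint Fano foliated structures of fixed dimension and volume at least $V(1-t)^q$ are bounded, where $q$ is the codimension of the foliation. The bound is uniform in $t\in[0,1)\cap\Q$, and neither algebraic integrability nor log canonicity is assumed. The function $(1-t)^q$ is optimal. For $t$ close to $1$ these structures are finite quotients of products. We also extend the valuative criterion for $t$-K-stability to all foliations.
\end{abstract}

\maketitle

\section{Introduction}

Boundedness is the first step towards a moduli theory. For K-semistable Fano varieties with volume bounded below it is due to Jiang \cite{Jia20}. Papazachariou \cite{Pap26} recently extended K-stability to \emph{adjoint Fano foliated structures}. These are triples $(X,\F,t)$, with $\F$ a foliation on a normal complex projective variety $X$, such that
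\[
L:=-K^{[t]}_X=-(1-t)K_X-tK_\F
\]
is ample. Throughout, $t\in[0,1)$ is rational and, as in that theory, $K_X$ and $K_\F$ are $\Q$-Cartier.

For algebraically integrable foliations, \cite{Pap26} proves a valuative criterion. It then deduces that $t$-K-semistable structures with $L^n\ge V$ are bounded when $t$ is fixed, $X$ is potentially klt and $\F$ is log canonical; see also \cite{Pap26b}. Cascini, Liu, Spicer and Svaldi \cite[Theorem E]{CLSV26} prove a criterion in terms of the $\alpha$-invariant which allows $t$ to vary in $[0,1-\epsilon]$. Both results use the MMP for algebraically integrable structures \cite{Cas24,Cas25}, and neither is uniform as $t\to1$. This leaves the following question.

\begin{question}
Which lower bounds on the volume imply boundedness, when all foliations and all values of $t$ are allowed?
\end{question}

We give a complete answer. From now on, foliations need not be algebraically integrable.

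\begin{theorem}[See Theorem \ref{thm:bounded}]\label{thm:A}
Fix $n$ and $V>0$. Consider the $t$-K-semistable adjoint Fano foliated structures $(X,\F,t)$ of dimension $n$, with $t\in[0,1)\cap\Q$ arbitrary, such that
\begin{equation}\label{eq:vol}
L^n\ge V(1-t)^q,\qquad q=\operatorname{codim}\F.
\end{equation}
The varieties $X$ are klt and form a bounded family. For each $\epsilon>0$, the pairs $(X,\F)$ which occur with $t\ge\epsilon$ form a bounded family.
\end{theorem}

This is sharp. Every $t$-K-semistable structure has $L^n\le(n+1)^n(1-t)^q$ (Corollary \ref{cor:alpha}). For $n\geq2$, a condition $L^n\ge\varphi(t)$ bounds $X$ \emph{if and only if} $\inf_t\varphi(t)/(1-t)^q>0$ (Example \ref{ex:vol}). The lower bound on $t$ is needed to bound $\F$ (Example \ref{ex:pencil}). Near $t=1$ we obtain a classification.

\begin{theorem}[See Theorem \ref{thm:split} and Proposition \ref{prop:product}]\label{thm:B}
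There is $t_0=t_0(n,V)<1$ with the following property. An $n$-dimensional adjoint Fano foliated structure with $t\ge t_0$ satisfying \eqref{eq:vol} is $t$-K-semistable if and only if $X\simeq(\tilde Y\times Z)/\Gamma$, where $\tilde Y$ and $Z$ are K-semistable klt Fano varieties, $\Gamma$ is a finite group acting diagonally and freely in codimension one, and $\F$ is induced by the projection to $Z/\Gamma$.
\end{theorem}

Thus algebraic integrability is automatic in this range. The starting point for both theorems is the following extension of the valuative criterion of \cite{Pap26}, itself an analogue of the Fujita--Li criterion.

\begin{theorem}[See Section \ref{sec:val}]\label{thm:C}
Let $(X,\F,t)$ be any adjoint Fano foliated structure and let $\epsilon\in[0,1)$. Then $\DF^{[t]}\ge\epsilon J^{\rm NA}$ on all normal test configurations if and only if
\[
\At(v)-S_L(v)\ge\epsilon\,(T_L(v)-S_L(v))
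\]
for all divisorial valuations $v$.
\end{theorem}

No foliated MMP is used. The main new ingredient is a bound on the Cartier indices of $K_X$ and $K_\F$ which is independent of $t$ (Corollary \ref{cor:index}). For Fano varieties such a bound is due to Xu and Zhuang \cite{XZ21}. Their argument uses multiplier ideals, which are not available here. We instead regard the foliated log discrepancy as the operator norm of a Jacobian bracket, in the spirit of Temkin's K\"ahler seminorm \cite{Tem16}. Bounds on operator norms survive limits and interpolation, and Wronskians along the leaves turn the resulting filtrations back into valuations.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:val} proves Theorem \ref{thm:C}. In Section \ref{sec:local} we study mixed normalised volumes and bound the index. Section \ref{sec:split} treats $t$ close to $1$. Section \ref{sec:bdd} treats the remaining values of $t$ and gives the examples.

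\section{Preliminaries}\label{sec:prelim}

Let $n=\dim X$, let $r=n-q$ be the rank of $\F$, and put
\[
s=1-t,\qquad N=K_\F-K_X,\qquad\text{so that}\qquad L=-K_X-tN=-K_\F+sN.
\]
We write $D\preceq D'$ if $D'-D$ is pseudo-effective. Divisorial valuations are positive rational multiples of the valuations $\ord_E$. The invariants $S_L$ and $T_L$ are the expected and maximal vanishing orders, and $T_L\le(n+1)S_L$ \cite{BJ20}.

\subsection{Foliated log discrepancies}
Let $E$ be a prime divisor on a smooth model $W$ of $X$. The stalk of $\Omega^1_W(\log E)$ at the generic point of $E$ is a lattice generated by the forms $d\log f$. Restriction to $\F$ gives a quotient lattice with determinant $\OO(K_{\F_W}+\varepsilon(E)E)$, where $\varepsilon(E)$ is $0$ if $E$ is invariant and $1$ otherwise. The \emph{log order} $\lo_E$ of a rational form, or of a rational section of $K_\F$, is its order with respect to these lattices.

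The log discrepancies $A_X(E)$ and $A_\F(E)$ are the log orders of local generators of $K_X$ and $K_\F$ (taking roots if necessary). Their difference $\ell=A_X-A_\F$ is the log order of a $q$-form generating $\OO(-N)$. We have
\[
\At=sA_X+tA_\F=A_X-t\ell=A_\F+s\ell .
\]
These functions are compatible with quasi-\'etale covers. The colength of a sublattice does not increase on passing to a quotient. Hence, for algebraically independent $f_1,\dots,f_n$ and $\eta_J=\bigwedge_{i\in J}d\log f_i$,
\begin{equation}\label{eq:colength}
\min_{|J|=r}\lo_E(\eta_J|_\F)\le\lo_E(\eta_{\{1,\dots,n\}}).
\end{equation}

If $\Sigma\subset W$ is a reduced snc divisor with non-invariant part $\Sigma^{\ninv}$, the conormal form gives an inclusion
\begin{equation}\label{eq:conormal}
\OO\bigl((K_W+\Sigma)-(K_{\F_W}+\Sigma^{\ninv})\bigr)\subset\Omega^q_W(\log\Sigma).
\end{equation}
Logarithmic forms have non-negative log orders. So the monomial valuation $u$ at a general point of $E$, with weight $b_1$ on $E$ and weights $b_2,\dots,b_n$ on the other coordinates, satisfies
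\begin{equation}\label{eq:monomial}
\At(u)\le b_1\At(E)+b_2+\dots+b_n.
\end{equation}

At a point $y$ where $X$ and $\F$ are regular, let $w_y$ be the monomial valuation with weight $1/s$ on $q$ independent local first integrals and weight $1$ on the remaining coordinates. Then $A_X(w_y)=r+q/s$ and $\ell(w_y)=q/s$, so
\begin{equation}\label{eq:wy}
\At(w_y)=n,\qquad\vol(w_y)=s^q.
\end{equation}

\subsection{Test configurations}
On a normal test configuration $(\X,\cL)$ for $(X,L)$, compactified over $\PP^1$, the product foliation has a unique saturated extension $\F_\X$. Following \cite{Pap26}, put $K^{[t]}_{\X/\PP^1}=sK_{\X/\PP^1}+tK_{\F_\X}$ and
\[
\DF^{[t]}(\X,\cL)=\frac1{L^n}\Bigl(\frac n{n+1}\cL^{n+1}+K^{[t]}_{\X/\PP^1}\cdot\cL^n\Bigr).
\]
The structure is \emph{$t$-K-semistable} if this is always non-negative. By the projection formula, it may be computed on any normal model dominating $\X$.

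\subsection{Results from birational geometry}
We use Birkar's theorem that varieties carrying an $\epsilon$-lc log Fano pair of fixed dimension are bounded, and that $\epsilon$-lc Fano varieties have $\alpha$-invariant bounded below \cite{Bir21}. We also use effective base point freeness \cite{Kol93,Fuj09}: if $X$ is klt, $D$ is nef and Cartier, and $D-K_X$ is nef and big, then a multiple of $D$ depending only on $n$ is free, and very ample if $D$ is ample. The same holds over a base.

We need three theorems of Campana and P\u aun \cite[Theorems 1.1, 1.3 and 3.4]{CP19}. Here $(W,\Delta)$ is a projective log smooth lc pair.
\begin{enumerate}
\item[(CP1)] If no positive-dimensional algebraic subvariety through a very general point of $W$ is tangent to a foliation, then its canonical class is pseudo-effective.
\item[(CP2)] If $K_W+\Delta$ is pseudo-effective, then so is any $\Q$-divisor which, on an adapted cover, receives a non-zero map from a tensor power of the orbifold cotangent sheaf $\Omega^1(W,\Delta)$.
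\item[(CP3)] Let $h\colon W\to Z$ be a fibration onto a smooth variety whose discriminant and its preimage are snc. If $K_W+\Delta$ is pseudo-effective on the general fibre, then $K_{W/Z}+\Delta^{\rm hor}-\operatorname{Ram}(h)$ is pseudo-effective.
\end{enumerate}
For algebraically integrable foliations, the next lemma is closely related to results of \cite{Cas24,Cas25}.

\begin{lemma}\label{lem:klt}
Let $(X,\F,t)$ be adjoint Fano with $\At>0$ on all divisors over $X$. Then $X$ is klt and $N$ is pseudo-effective.
\end{lemma}

\begin{proof}
Suppose that $X$ is not klt. Take a $\Q$-factorial dlt model $f\colon(Y,E)\to X$ with $K_Y+E$ nef over $X$ \cite[Theorem 1.34]{Kol13}. The reduced exceptional divisor $E=\sum E_i$ is non-zero, and
\[
\Theta:=\sum\At(E_i)E_i\equiv_X s(K_Y+E)+t(K_{\F_Y}+E^{\ninv}).
\]
By negativity \cite[Lemma 3.6.2]{BCHM}, there is a component $S$ of $E$ such that $\Theta$ is not pseudo-effective on a component $F$ of a general fibre of $S\to f(S)$. Write $(K_Y+E)|_F=K_F+\Delta_F$, which is nef.

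In codimension two, $(Y,E)$ is locally a quasi-\'etale quotient of an snc pair. On these charts, $\Omega^1_Y(\log E)|_F$ has a filtration whose pieces are $\Omega^1(F,\Delta_F)$ and trivial bundles. The latter come from $f(S)$ and from the residue along $S$. So the line bundle in \eqref{eq:conormal}, restricted to $F$, maps non-trivially to some $\bigwedge^p\Omega^1(F,\Delta_F)$. Dually, in codimension one on $F$ there is a non-zero map
\[
\textstyle\bigwedge^{\dim F-p}\Omega^1(F,\Delta_F)\longrightarrow\OO(K_{\F_Y}+E^{\ninv})|_F.
\]
Apply (CP2) on a log resolution of $F$, with the exceptional divisors in the boundary, and push forward. The target is pseudo-effective, and hence so is $\Theta|_F$. This is a contradiction.

For the second claim, let $\mathcal H\subset\F$ be the algebraic part of $\F$. Choose a resolution $\mu\colon W\to X$ on which $\mathcal H$ is induced by a map $h\colon W\to Z$ as in (CP3), with all $h$-exceptional divisors $\mu$-exceptional. Then $\F$ is the preimage of a foliation $\F_Z$, and $K_{\F_Z}$ is pseudo-effective by (CP1). The generic isomorphism $\F/\mathcal H\to h^*\F_Z$ gives $K_{\mathcal H}\preceq K_\F$ on $X$.

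Write $\mu^*K^{[t]}_X=K^{[t]}_W+\Delta$. The divisor $\Delta$ is exceptional, with coefficients less than $1$. On a general fibre of $h$ the classes $K_W$ and $K_{\F_W}$ agree, so $K_W+\Delta^{\ge0}+\mu^*L$ is pseudo-effective there. Represent $\mu^*L$ by a general divisor, apply (CP3) and push forward. We find that $K_{\mathcal H}+L$ is pseudo-effective, and hence so is $K_\F+L=sN$.
\end{proof}

\section{The valuative criterion}\label{sec:val}

We replace special test configurations by the special Fujita approximations conjectured by Chi Li and constructed by Trusiani \cite{Tru26}; see also \cite[Appendix]{FHX26}. Step 3 below is a self-contained variant of that construction.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\tau$ be the coordinate on $\PP^1$, and omit pullbacks from the notation.

\emph{Step 1: from valuations to test configurations.} We may assume that $\X$ dominates $X\times\PP^1$. Write $\X_0=\sum b_iE_i$ and $\cL=L+\sum b_i\varphi_iE_i$. Then $b_i^{-1}\ord_{E_i}$ is the Gauss extension of a divisorial or trivial valuation $v_i$ \cite[\S4]{BHJ17}. Gauss extension preserves log orders, and $E_i$ is invariant. Hence
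\begin{equation}\label{eq:Krel}
K^{[t]}_{\X/\PP^1}=-L+\sum b_i\At(v_i)E_i+s(\X_0-\X_{0,\rm red}).
\end{equation}
Put $p_i=b_iE_i\cdot\cL^n/L^n$, so that $\sum p_i=1$, and put $\mathbf E=\cL^{n+1}/((n+1)L^n)$. Then
\[
\DF^{[t]}\ge\sum p_i(\At(v_i)+\varphi_i)-\mathbf E.
\]
The filtration of $(\X,\cL)$ gives $\sigma\in H^0(mL)$ the weight $\min_i(v_i(\sigma)+m\varphi_i)$. Its mean is $\mathbf E$, and $J^{\rm NA}=\lambda_{\max}-\mathbf E$ \cite[\S\S5, 7]{BHJ17}. Thus $\mathbf E\le S_L(v_i)+\varphi_i$ and $\lambda_{\max}\le T_L(v_i)+\varphi_i$, and
\[
\DF^{[t]}-\epsilon J^{\rm NA}\ge\sum p_i\bigl(\At-(1-\epsilon)S_L-\epsilon T_L\bigr)(v_i).
\]
This proves one implication.

\emph{Step 2: test configurations approximating $v=\ord_E$.} Choose a resolution $W\to X$ which has a relatively ample exceptional divisor and on which $E$ is smooth. Let $\W$ be the blow-up of $W\times\PP^1$ along $E\times0$, with central fibre $\W_0=\tilde E+W_0$. Let $G$ be the sum of $W_0$ and the horizontal divisors exceptional over $X\times\PP^1$. Put $D=L+\W_0+kG$ with $k\gg0$. Since $\tilde E=\W_0-W_0$, we can write $D=B_0+G_0$ with $B_0$ ample and $G_0\ge0$ supported on $G$.

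Let $m$ run through the multiples of a sufficiently divisible integer. Sections of $mD$ are the sums $\sum\sigma_\lambda\tau^{-\lambda}$ with $\sigma_\lambda\in H^0(mL)$ and $0\le\lambda\le m+v(\sigma_\lambda)$. All of them vanish along $mG$, and
\[
\vol(D)=(n+1)L^n(1+S_L(v)).
\]
On the normalised blow-up $\W_m$ of the base ideal $\fb_m$, write $mD=M_m+F_m$ with $M_m$ free, and put $\cL_m=M_m/m$. By Fujita approximation and asymptotic orthogonality \cite[\S11.4]{Laz04}, $\cL_m^{n+1}\to\vol(D)$ and $F_m\cdot\cL_m^n/m\to0$. In particular $G'\cdot\cL_m^n\to0$ for each component $G'$ of $G$. The ample model of $\cL_m$ over $\PP^1$ is a normal test configuration, and $J^{\rm NA}(\cL_m)\to T_L(v)-S_L(v)$.

\emph{Step 3: $\liminf K_{\W_m/\W}\cdot\cL_m^n=0$.} Let $\partial\fb_m$ be the ideal generated by $\fb_m$ and its first derivatives. Let $E'$ be an exceptional divisor of $\W_m\to\W$. There are $f_0,\dots,f_n\in\fb_m$ of minimal order along $E'$ such that the residues of the $f_i/f_0$ are algebraically independent. Then $\bigwedge d\log f_i$ has log order zero. Expanding the Jacobian gives
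\begin{equation}\label{eq:jac}
A_\W(E')\le(n+1)(\ord_{E'}\fb_m-\ord_{E'}\partial\fb_m).
\end{equation}
The Atiyah bundle of $D$ acts on every $\OO(mD)$ by first order operators. Fix a sufficiently divisible $c$ such that its twist by $cB_0$ is globally generated. Then $\OO(-cG_0)\cdot\partial\fb_m\subset\fb_{m+c}$ for all $m$. So $Z_m:=F_m+cG_0-F_{m+c}$ is effective on a common model, and \eqref{eq:jac} gives
\[
0\le K_{\W_m/\W}\cdot\cL_m^n\le(n+1)Z_m\cdot\cL_m^n.
\]
Both $M_m+cB_0$ and $M_{m+c}=M_m+cB_0+Z_m$ are nef, so
\[
(M_{m+c}^{n+1}-M_m^{n+1})/m^n\ge(n+1)cB_0\cdot\cL_m^n+Z_m\cdot\cL_m^n.
\]
As $M_m^{n+1}\sim\vol(D)m^{n+1}$, the left side has lower limit at most $(n+1)c\vol(D)$. Since $B_0\cdot\cL_m^n\to\vol(D)$, the claim follows.

\emph{Step 4: conclusion.} A form defining $\F_\W$ pulls back to a regular form, so $K^{[t]}_{\W_m/\PP^1}\le K^{[t]}_{\W/\PP^1}+K_{\W_m/\W}$. By the computation giving \eqref{eq:Krel}, $K^{[t]}_{\W/\PP^1}\equiv-D+(\At(v)+1)\W_0$ modulo components of $G$. Therefore
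\[
\liminf\DF^{[t]}(\cL_m)\le\At(v)+1-\frac{\vol(D)}{(n+1)L^n}=\At(v)-S_L(v).
\]
This proves the other implication.
\end{proof}

\begin{corollary}\label{cor:alpha}
If $(X,\F,t)$ is $t$-K-semistable, then $\At\ge T_L/(n+1)$ and $L^n\le(n+1)^ns^q$.
\end{corollary}

\begin{proof}
The first claim follows from $\At\ge S_L$. For the second, apply the Fujita--Liu estimate $S_L(w)\ge\frac n{n+1}(L^n/\vol(w))^{1/n}$ \cite{Liu18} to \eqref{eq:wy}.
\end{proof}

\begin{definition}
For $0<\alpha\le1$, let $\cP=\cP(n,\alpha,V)$ be the set of $n$-dimensional adjoint Fano foliated structures with $L^n\ge Vs^q$ and $\At(v)\ge\alpha T_L(v)$ for all divisorial $v$.
\end{definition}

The structures in Theorem \ref{thm:A} lie in $\cP(n,\frac1{n+1},V)$, and Lemma \ref{lem:klt} applies to every member of $\cP$.

\section{Mixed normalised volumes}\label{sec:local}

For a closed point $x\in X$, let $\nvol(x)$ be the infimum of $\At(v)^n\vol(v)$ over divisorial valuations centred at $x$, as suggested in \cite{Pap26}. We only consider points at which all these $\At(v)$ are positive. We write $\fa_\lambda(v)$ for the valuation ideals.

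\subsection{Brackets and Wronskians}
In this subsection $X=\operatorname{Spec}R$ is normal, $\fm$ is the ideal of $x$, and $K_X$ and $K_\F$ are trivial. Fix a generator $\theta$ of $K_\F$, and define $\{f_1,\dots,f_r\}\in R$ by
\[
df_1\wedge\dots\wedge df_r|_\F=\{f_1,\dots,f_r\}\,\theta.
\]
On the regular locus, the bundle of $k$-jets along the leaves has rank $d_k=\binom{r+k}r$ and determinant $c_kK_\F$, where $c_k=kd_k/(r+1)$. Taking the determinant of jets and dividing by $\theta^{c_k}$ defines, by normality, a $\C$-multilinear Wronskian $\mathrm W_k\colon R^{d_k}\to R$. On the monomials $f^\beta$ with $|\beta|\le k$, its value is a non-zero constant times $\{f_1,\dots,f_r\}^{c_k}$.

For every divisorial valuation $v$ we have
\begin{equation}\label{eq:wronskian}
v\bigl(\mathrm W_k(f_1,\dots,f_{d_k})\bigr)\ge\sum v(f_j)-c_kA_\F(v).
\end{equation}
Indeed, choose a basis $d\log y_1,\dots,d\log y_r$ of the lattice of log forms along $\F$. The dual vector fields $D_i$ commute and satisfy $v(D_if)\ge v(f)$, and
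\[
\mathrm W_k\,\theta^{c_k}=\det(D^\beta f_j)\,\Bigl(\bigwedge d\log y_i\Bigr)^{c_k}.
\]
All of this also applies to the foliation $T_X$. If $r=0$, then $A_\F=0$; we take $b=0$ below and omit the conditions concerning $\F$.

Let $\fc_\bullet$ be a multiplicative filtration of $R$ by $\fm$-primary ideals, with jumps in a discrete subgroup of $\Q$, and put $\chi(f)=\sup\{\lambda\mid f\in\fc_\lambda\}$. We say that it has \emph{type $(a,b)$} if, for all $k$, $\chi$ satisfies \eqref{eq:wronskian} for $T_X$ with $a$ in place of $A_X(v)$, and for $\F$ with $b$ in place of $A_\F(v)$. Recall from \cite{Cut13} that
\[
\vol(\fc_\bullet):=\lim n!\dim(R/\fc_m)/m^n=\lim e(\fc_m)/m^n.
\]

\begin{proposition}\label{prop:key}
If $\fc_\bullet$ has type $(a,b)$ and positive volume, then
\[
\nvol(x)\le(sa+tb)^n\vol(\fc_\bullet).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: homogenisation.} Put $\chi_0(f)=\lim\chi(f^j)/j$. This is finite for $f\neq0$. Otherwise, for any $\epsilon>0$ and all large $m$, the ideal $\fc_m$ would contain $\fc_1^m+(f^{\lceil\epsilon m\rceil})$, which has colength $O(\epsilon m^n)$.

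For fixed $f_1,\dots,f_r$ we have $\chi(f^\beta)\ge\sum\beta_i\chi_0(f_i)-o(k)$, uniformly for $|\beta|\le k$. Also $\sum_{|\beta|\le k}\beta_i=c_k$. Apply the bound on $\mathrm W_k$ to these monomials, divide by $c_k$ and let $k\to\infty$. We see that $\psi=\chi_0$ satisfies
\begin{equation}\label{eq:bracket}
\psi(\{f_1,\dots,f_r\})\ge\sum\psi(f_i)-b,
\end{equation}
and the analogous inequality for $T_X$ with the constant $a$.

\emph{Step 2: localisation.} We adapt Berkovich's construction of multiplicative seminorms \cite[\S1.2]{Ber90}. Call $\psi\colon R\to[0,\infty]$ \emph{admissible} if it satisfies both bracket inequalities, vanishes on $\C^*$, is at least $\chi_0$, and satisfies
\[
\psi(f+g)\ge\min(\psi(f),\psi(g)),\qquad\psi(fg)\ge\psi(f)+\psi(g),\qquad\psi(f^j)=j\psi(f).
\]
If $\psi(g)<\infty$, let $\psi_g(f)$ be the increasing limit of $\psi(fg^j)-j\psi(g)$. Then $\psi_g\ge\psi$. The element $g$ is multiplicative for $\psi_g$, that is, $\psi_g(fg)=\psi_g(f)+\psi(g)$ for all $f$. An element of finite value which is multiplicative for $\psi$ remains so for $\psi_g$, with the same value.

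The function $\psi_g$ is admissible. Only the bracket inequalities need proof. We have $\{f_1g^j,\dots,f_rg^j\}=g^{jr}\{f_1,\dots,f_r\}+jg^{jr-1}h$ with $h$ independent of $j$. Hence
\[
g^{(j+1)r}\{f_1,\dots,f_r\}=(j+1)g^r\{f_1g^j,\dots,f_rg^j\}-j\{f_1g^{j+1},\dots,f_rg^{j+1}\}.
\]
Apply \eqref{eq:bracket} to the right side and let $j\to\infty$. The same argument works for $T_X$.

Choose $g_0\ne0$ vanishing on the singular locus of $X$. By Zorn's lemma there is a maximal admissible $u$ for which $g_0$ is multiplicative with value $\chi_0(g_0)$. Then $u_g=u$ whenever $u(g)<\infty$, so $u$ is a semivaluation. The prime $\mathfrak p=u^{-1}(\infty)$ does not contain $g_0$, so $X$ is smooth at $\mathfrak p$. If $\mathfrak p\ne0$, we could choose $f_1\in\mathfrak p$ and $f_2,\dots,f_n\in R$ with Jacobian outside $\mathfrak p$, contradicting the inequality for $T_X$. Thus $u$ is a real valuation with $u\ge\chi$.

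\emph{Step 3: divisorial approximation.} Since $d\log(f/g)=d\log f-d\log g$, the bracket inequalities for $u$ extend to rational functions. Let $a'\le a$ be the supremum of $\sum u(f_i)-u(\{f_1,\dots,f_n\})$, for the bracket of $T_X$. Choose $f_1,\dots,f_n$ attaining it up to $\epsilon$.

Fix $m$. Take a log resolution $W\to X$ on which $\fc_m$, $K_{W/X}$, the $f_i$ and all their non-zero brackets are supported on one snc divisor. Let $u'$ be the monomial valuation which agrees with $u$ on the components of this divisor. It agrees with $u$ on all the listed data. Testing the supremum on local coordinates of $W$ gives $A_X(u')\le a'$.

Perturb the weights slightly, so that $u'$ is divisorial. Then
\[
u'(\fc_m)\ge m-\epsilon,\qquad A_X(u')\le a+\epsilon,\qquad\lo_{u'}(\eta_{\{1,\dots,n\}})\le2\epsilon.
\]
By \eqref{eq:bracket} we also have $\lo_{u'}(\eta_J|_\F)\ge A_\F(u')-b-\epsilon$ whenever $|J|=r$. So \eqref{eq:colength} gives $A_\F(u')\le b+3\epsilon$. Finally, $u'$ is centred at $x$ and $\vol(u')\le e(\fc_m)/(m-\epsilon)^n$. Let $\epsilon\to0$ and then $m\to\infty$.
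\end{proof}

We apply this to two filtrations. The first is a flat limit, as in \cite{BL21}. The second is the interpolation used in \cite{XZ21}.

\begin{lemma}\label{lem:izumi}
We have $\nvol(x)\le n^ns^q$. Moreover, let $v,w$ be divisorial valuations centred at $x$ with $\At(v)=\At(w)=1$ and $\vol(v)\le2\nvol(x)$. Then $w\le M_nv$ on $R$, where $M_n=n2^{n+1}$.
\end{lemma}

\begin{proof}
Choose a smooth pointed curve $(T,0)$ and a map $y\colon T\to X$ with $y(0)=x$, such that $X$ and $\F$ are regular at $y(\tau)$ for $\tau\ne0$. Let $\fc_\lambda$ be the flat limit of the ideals $\fa_\lambda(w_{y(\tau)})$. Its elements are the specialisations of sections of this family, and specialisation commutes with products and Wronskians. So $\fc_\bullet$ has type $(r+q/s,r)$ and volume $s^q$. Proposition \ref{prop:key} gives the first claim.

For the second, take $\fc_\lambda=\sum_\mu\fa_\mu(v)\cap\fa_{\lambda-\mu}(w)$. By \eqref{eq:wronskian} and multilinearity it has type $(A_X(v)+A_X(w),A_\F(v)+A_\F(w))$. Its volume is positive by Izumi's inequality. Suppose that $w(f)=Mv(f)$ with $0\neq f\in\fm$ and $M>1$. For $j=\lceil m/w(f)\rceil$ the ideal $\fc_m$ contains $\fa_m(v)+(f^j)$, whose colength is
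\[
\dim R/\fa_m(v)-\dim R/\fa_{m-jv(f)}(v).
\]
Hence $\vol(\fc_\bullet)\le(1-(1-1/M)^n)\vol(v)\le n\vol(v)/M$. Proposition \ref{prop:key} now gives $\nvol(x)\le n2^{n+1}\nvol(x)/M$.
\end{proof}

\subsection{The index bound}
We return to the case where $K_X$ and $K_\F$ are only $\Q$-Cartier.

\begin{theorem}\label{thm:index}
Let $d$ be the order of the subgroup of $\operatorname{Cl}(\OO_{X,x})$ generated by $K_X$ and $K_\F$. Then $d\cdot\nvol(x)\le2(nM_n)^ns^q$.
\end{theorem}

\begin{proof}
We may assume $\nvol(x)>0$. Let $\tilde X\to X$ be the associated local quasi-\'etale cover. It has Galois group $\Gamma$ of order $d$ and a single point $\tilde x$ over $x$, and both canonical classes are trivial on it. Restricting a valuation to $X$ preserves $\At$ and does not increase the volume. So $\nvol(\tilde x)>0$, and we can choose $v$ at $\tilde x$ as in Lemma \ref{lem:izumi}. Let $\bar v$ be its restriction to $X$.

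By the lemma, $\gamma v\ge v/M_n$ for all $\gamma\in\Gamma$. Thus any $f\in\fa_{M_nm}(v)$ is a root of the polynomial $\prod_\gamma(T-\gamma f)$, whose $i$-th coefficient lies in $\fa_{im}(\bar v)$. It follows that $\fa_{M_nm}(v)^{d!}$ is integral over $\fa_{d!m}(\bar v)\OO_{\tilde X}$. Comparing multiplicities and letting $m\to\infty$ gives
\[
d\vol(\bar v)\le M_n^n\vol(v)\le2M_n^nn^ns^q.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:index}
There is $I=I(n,\alpha,V)$ such that $IK_X$ and $IK_\F$ are Cartier for all $(X,\F,t)\in\cP$. The same holds on every projective birational contraction $X\dashrightarrow Y$ on which both canonical classes are $\Q$-Cartier.
\end{corollary}

\begin{proof}
Let $v$ be centred at a closed point $y\in Y$. Let $D,D'\sim_\Q L$ be effective, with $v(D')=0$. The divisor $B=\alpha D+(1-\alpha)D'$ is the polar divisor of a rational section of $K_X^{[t]}$, up to taking roots. Computing its log order on both models gives
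\[
\At_Y(v)-v(B_Y)=\At_X(v)-v(B)\ge0.
\]
Hence $\At_Y(v)\ge\alpha v(D_Y)$. By counting sections, $\sup_Dv(D_Y)\ge(L^n/\vol(v))^{1/n}$. So $\nvol(y)\ge\alpha^nVs^q$, and Theorem \ref{thm:index} applies.
\end{proof}

\section{The structure for $t$ close to $1$}\label{sec:split}

From now on, $c$ and $C$ are positive constants depending only on $n,\alpha,V$. They may change from line to line.

\begin{theorem}\label{thm:split}
There is $t_0=t_0(n,\alpha,V)<1$ such that every $(X,\F,t)\in\cP$ with $t\ge t_0$ has $X\simeq(\tilde Y\times Z)/\Gamma$. Here $\tilde Y$ and $Z$ are klt Fano varieties, $\Gamma$ is a finite group acting diagonally and freely in codimension one, and $\F$ is induced by $X\to Z/\Gamma$.
\end{theorem}

\begin{proof}
We may assume $0<q<n$. Throughout, $s$ is small in terms of $n,\alpha,V$. Put $P=-K_\F$, so that $L=tP-sK_X$. By Lemma \ref{lem:klt}, $X$ is klt and $P\preceq L$.

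\emph{Step 1: the fibration.} A $P$-negative extremal ray would be $K_X$-negative, and so would contain a curve $\gamma$ with $-K_X\cdot\gamma\le2n$. Then $L\cdot\gamma\le-t/I+2ns<0$, which is absurd. So $P$ is nef. By the base point free theorem there is a contraction $g\colon X\to Y$ with $IP\sim g^*H$ for an ample Cartier divisor $H$. Both $-K_X$ and $N$ are $g$-ample. A general fibre $Z$ is a klt Fano variety with $IK_Z$ Cartier, so $\vol(-K_Z)\le C$ and $\alpha(Z)\ge c$.

Let $k=\dim Y$. Sections of $mL$ vanish to order at most $Cm$ along $Z$. The normal bundle of $Z$ is trivial, and $L|_Z\equiv-sK_Z$. Filtering sections by their order along $Z$ gives $L^n\le Cs^{n-k}$. Hence $k\ge r$.

Suppose that $\F\to g^*T_Y$ is not generically surjective. For general $y\in X$, some local analytic coordinate at $g(y)$ then vanishes on the leaf through $y$, and so has $w_y$-value at least $1/s$. Counting sections of multiples of $H$ gives $T_L(w_y)\ge s^{-1/k}/I$. This contradicts $T_L(w_y)\le n/\alpha$. Therefore $k=r$, and $\F\to g^*T_Y$ is generically an isomorphism.

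\emph{Step 2: vertical divisors.} On a resolution $Y'$ of $Y$, Kawamata--Viehweg vanishing gives a non-zero section of $K_{Y'}+jH$ for some $1\le j\le r+1$. Pull it back and restrict it to $\F$. Its divisor on $X$ is an effective divisor $R\sim_\Q(jI-1)P$. For every prime divisor $E$ over $X$ which does not dominate $Y$, the pulled-back form has log order at least $1$, so $A_\F(E)+\ord_ER\ge1$. Also $\At(E)\ge c\ord_ER$. Hence, for such $E$,
\begin{equation}\label{eq:vertical}
A_\F(E)\le0\quad\Longrightarrow\quad\At(E)\ge c.
\end{equation}
This also holds for divisors over quasi-\'etale covers of analytic open subsets of $X$. Indeed, by \eqref{eq:monomial} the inequality $\At(v)\ge c\,v(R)$ can be tested on divisorial valuations centred at closed points, and those are algebraic.

An invariant prime divisor on $X$ has $A_\F=0$ and $\At=s$. So no vertical prime divisor on $X$ is invariant.

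The divisor $R$ is vertical, since $P|_Z\equiv0$. Thus $\F\to g^*T_Y$ is an isomorphism over a smooth dense open subset $Y^\circ$. Lifting vector fields and integrating them makes $g$ a flat $Z$-bundle over $Y^\circ$. Let $\Gamma\subset\operatorname{Aut}(Z)$ be its monodromy group.

\emph{Step 3: local monodromy.} Let $D\subset Y\setminus Y^\circ$ be a prime divisor, and let $U$ be a small polydisc around a general point of $D=\{y_1=0\}$. Let $E$ be a component of $g^*D$ over $U$, of multiplicity $m_E$. Near a general point of $E$, the foliation is regular and transverse to $E$. Every nearby plaque contains a loop around $E$, which winds $m_E$ times around $D$. So the $m_E$-th power of the local monodromy fixes an open subset of $Z$. The local monodromy therefore has finite order $e=e_D$, and $e$ divides every $m_E$.

Let $\tilde U\to U$ be given by $y_1=z^e$, and let $\tilde X\to\tilde U$ be the normalised base change. It is quasi-\'etale over $g^{-1}(U)$. Over $z\ne0$, the connection identifies $\tilde X$ with $\tilde U\times Z$. The projection to $Z$ is constant on plaques, so it extends holomorphically across general points of each component of $\{z=0\}$. By Levi's extension theorem it is meromorphic. Thus $\tilde X$ and $\tilde U\times Z$ are bimeromorphic over $\tilde U$.

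The divisor of $dz\wedge dy_2\wedge\dots\wedge dy_r|_\F$ on $\tilde X$ is supported over $z=0$ and is relatively numerically trivial. So it equals $b\ddiv(z)$ for some $b\in\Q$.

\emph{Step 4: there is no pole.} Let $E'=\{z=0\}\times Z$, and let $E$ be a component of $\{z=0\}\subset\tilde X$. We claim that $E=E'$ and $b=0$. We compare the two models as in the proof of separatedness of K-moduli \cite{BX19}.

Write $A'$ and $\ell'$ for the log discrepancy and the function $\ell$ of the product, and put $m=\ord_Ez$ and $\rho=A'(E)-m$. The centre of $E$ on the product dominates $Z$. So the product is smooth at its general point, and $\ell'(E)=0$. Computing log orders of the form in Step 3 gives
\begin{equation}\label{eq:b}
A_\F(E')=1-b,\qquad1=A_\F(E)=\rho+(1-b)m.
\end{equation}
If $E=E'$, then $b=0$. Suppose that $E\neq E'$. Then $\rho\ge1$, so $b\ge1$.

As $N$ is relatively ample, some $jN$ has a section on $\tilde X$ which vanishes identically neither on $E$ nor on the centre of $E'$. On the product it is a meromorphic section of $-jK_Z$. Write its divisor as $j(\Theta-aE')$, where $\Theta\ge0$ does not contain $E'$. Log orders do not depend on the model. Comparing them along $E'$ and along $E$ gives $\ell(E')=a$ and $\ord_E\Theta=am$. Inversion of adjunction gives $\alpha(Z)\ord_E\Theta\le\rho$. So $\ell(E')\le C\rho/m\le Cb$ by \eqref{eq:b}, and
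\[
\At(E')=1-b+s\ell(E')\le1-b+Csb\le Cs.
\]
This contradicts \eqref{eq:vertical} and proves the claim.

\emph{Step 5: conclusion.} Put $B=\sum(1-1/e_D)D$. Step 4 shows that $K_\F\sim_\Q g^*(K_Y+B)$ outside a codimension two subset of $Y$. Hence $-(K_Y+B)\sim_\Q H/I$ is ample. Since $X$ is klt and $-K_X$ is $g$-ample, the canonical bundle formula \cite{Amb05} gives a klt pair $(Y,B')$ with $B'$ at least the discriminant. As $e_D$ divides $m_E$, we have $B'\ge B$. So $(Y,B)$ is a klt log Fano pair. By Braun's theorem \cite{Bra21}, the orbifold fundamental group of $(Y_{\rm reg},B)$ is finite. The monodromy factors through it, so $\Gamma$ is finite.

Let $\tilde Y\to Y$ be the corresponding Galois cover, and put $X'=(\tilde Y\times Z)/\Gamma$. The action is faithful on both factors, so it is free in codimension one. As in Step 3, the map to $Z/\Gamma$ extends meromorphically across every vertical divisor of $X$. We obtain a birational map $X\dashrightarrow X'$ over $Y$.

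By Step 4, every divisor of $X'$ appears on $X$. Any other divisor $E$ of $X$ is vertical, hence not invariant, so $\ell_X(E)=\ell_{X'}(E)=0$. Therefore $N_X$ and $N_{X'}$ have the same section algebra over $Y$. Both are ample over $Y$, so $X\simeq X'$. Finally, $\tilde Y$ is a crepant cover of $(Y,B)$, so it is a klt Fano variety.
\end{proof}

\section{Boundedness}\label{sec:bdd}

\begin{theorem}\label{thm:bounded}
The varieties $X$ occurring in $\cP(n,\alpha,V)$ are bounded. For each $\epsilon>0$, so are the pairs $(X,\F)$ occurring with $t\ge\epsilon$.
\end{theorem}

Together with Corollary \ref{cor:alpha} and Lemma \ref{lem:klt}, this implies Theorem \ref{thm:A}.

The second claim follows from the first. Indeed, $tN=-K_X-L$ bounds the degree of the torsion-free quotient $T_X/T_\F$ from above. Such quotients form a bounded family by Grothendieck's lemma \cite[Lemma 1.7.9]{HL10}.

If $t\ge t_0$, then $X$ is a klt Fano variety of bounded index by Theorem \ref{thm:split} and Corollary \ref{cor:index}, so it is bounded. We may therefore assume $t\le t_0$, so that $L^n\ge c$. We treat small $t$ in \S\ref{ss:small} and the remaining values in \S\ref{ss:middle}.

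\begin{lemma}\label{lem:estimates}
For $t\le t_0$, the following hold.
\begin{enumerate}
\item $\At(E)\ge c$ for every prime divisor $E$ over $X$.
\item The Seshadri constant of $L$ at a very general point is at least $c$.
\item Each of $\pm K_X$, $-K_\F$, $tK_\F$ and $\pm tN$ is $\preceq CL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We argue as in \cite{Pap26}. In \eqref{eq:monomial} take weights $(1/\At(E),1,\dots,1)$. Then $T_L(u)\le n/\alpha$, while counting sections gives $T_L(u)^n\At(E)\ge L^n$.

(2) At a very general point $y$, the Minkowski theorem of Ambro and Ito \cite{AI20} bounds $L^n$ by a dimensional constant times $T_L(\ord_y)^{n-1}$ times the Seshadri constant. Here $T_L(\ord_y)\le n/\alpha$.

(3) Let $W\to X$ be a resolution. If $K_W+\lambda L$ is not pseudo-effective, a Mori fibre space \cite{BCHM} gives a covering family of curves of $L$-degree at most $2n/\lambda$. By (2), $K_W+CL$ is therefore pseudo-effective. Applying (CP2) with a general boundary $\Delta\sim_\Q CL$ shows that $K_\F+CL$ is pseudo-effective. The other bounds follow from $L=-sK_X-tK_\F=-K_X-tN$.
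\end{proof}

\subsection{Small values of $t$}\label{ss:small}
We show that $X$ is bounded for $t\le t_1$, where $t_1>0$ is a sufficiently small constant.

We have $-sK_X=L+tK_\F\succeq L/2$. By Lemma \ref{lem:estimates}(2) and Nadel vanishing on a resolution, $K_X-mK_X$ separates $1$-jets at a very general point for some bounded multiple $m$ of $I$. Choose sections $\sigma_0,\dots,\sigma_n$ of it such that the $f_i=\sigma_i/\sigma_0$ are algebraically independent, and put $B=\sum\ddiv(\sigma_i)\preceq CL$. With $\eta_J$ as in \eqref{eq:colength}, consider the effective divisors
\[
R=\ddiv(\eta_{\{1,\dots,n\}})+B\sim K_X+B,\qquad R_J=\ddiv(\eta_J|_\F)+B\sim K_\F+B,
\]
where $|J|=r$ and $\eta_J|_\F\neq0$. Put $\rho(E)=\min_J\ord_ER_J$. By \eqref{eq:colength} and Lemma \ref{lem:estimates}(3),
\[
\rho(E)\le\ell(E)+\ord_ER\le\ell(E)+CT_L(E),\qquad t\rho(E)\le CT_L(E).
\]
Since $t/s=t+t^2/s$, it follows that $\frac ts\rho\le t\ell+CtT_L$.

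Choose a constant $C_1$ and an effective $B'\sim_\Q C_1L-B$. For small $t$, the class
\[
K_X+\tfrac ts(R_J+B')\sim_\Q-\tfrac1s(1-C_1t)L
\]
is anti-ample. Moreover, for all $E$,
\[
A_X(E)-\tfrac ts(\rho(E)+\ord_EB')\ge\At(E)-CtT_L(E)\ge\tfrac12\At(E)\ge c.
\]
Let $R'$ be $1/I$ times the average of many general members of the linear system spanned by the $IR_J$. Then $(X,\frac ts(R'+B'))$ is a $c$-lc log Fano pair, after decreasing $c$ if necessary. So $X$ is bounded.

\subsection{Intermediate values of $t$}\label{ss:middle}
Now let $t_1\le t\le t_0$. The difficulty is that the denominator of $t$ is unbounded. Put $L_\tau=-K_X-\tau N$. Since $\pm N\preceq CL$, there is a constant $0<\eta_0<1-t_0$ with $L/2\preceq L_\tau\preceq2L$ for $t\le\tau\le t+\eta_0$. We will choose a constant $\eta\le\eta_0$ in Step 2.

Suppose that $L_{t+\eta}$ is nef. Then $L_\tau$ is ample for some $\tau\in[t,t+\eta)$ of bounded denominator, and a bounded multiple $H$ of $L_\tau$ is Cartier. The divisor $I(K_X+(2n+1)H)$ is ample of bounded volume, and a bounded multiple of it is very ample. So $X$ is bounded.

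Otherwise, let $\tau\in(t,t+\eta)$ be maximal with $L_\tau$ nef. We have $\tau L=tL_\tau-(\tau-t)K_X$. By the cone theorem there is a curve $\gamma$ with $L_\tau\cdot\gamma=0$ and $0<-K_X\cdot\gamma\le2n$. So $\tau=(-IK_X\cdot\gamma)/(IN\cdot\gamma)$ has denominator at most $2nI/t_1$. By the base point free theorem, a bounded multiple of $L_\tau$ equals $f^*H$, where $f\colon X\to X'$ is birational and $H$ is ample and Cartier. The divisor $-K_X$ is $f$-ample, so $X'$ has rational singularities.

\emph{Step 1: a bounded model.} Let $X''\to X'$ be the canonical model of $X$ over $X'$. It is klt. Both canonical classes are $\Q$-Cartier on it, since $L_\tau$ descends to $X'$. So $IK_{X''}$ is Cartier by Corollary \ref{cor:index}. For $j=2n+1$ and $j=2n+2$, the divisor $I(K_{X''}+jH)$ is ample of bounded volume, and has a bounded very ample multiple. Thus $X''$, together with a fixed multiple of $H$, lies in a bounded family.

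For each member, a large multiple of $H$ is free and has no higher cohomology on $X''$, because $X'$ and $X''$ have rational singularities. By cohomology and base change, that multiple is free on all fibres in a Zariski neighbourhood. By noetherianity, one multiple works for all members. So the morphisms $X''\to X'$ are bounded. The foliations on $X''$ are bounded by Grothendieck's lemma. None of these bounds depends on $\eta$.

\emph{Step 2: extracting the divisors of $X$.} Take log resolutions $W_0\to X''$ in a bounded family. For a prime divisor $E\subset X$, the number $A_{X''}(E)-1$ is the asymptotic order of $K_X+(2n+1)f^*H\preceq CL$ along $E$. Since $X''$ is $1/I$-lc,
\[
A_{W_0}(E)\le IA_{X''}(E)\le I(1+CT_L(E))\le k_0
\]
for a constant integer $k_0$.

Given $W_i$, let $\Sigma_i$ be its reduced exceptional divisor over $X'$. Let $Z_i\subset W_i$ be the locus where $\F$ or $\Sigma_i$ is singular, or where $\F$ is tangent to $\Sigma_i^{\ninv}$. It has codimension at least two. Let $W_{i+1}$ be a resolution of the blow-up of $Z_i$. After stratifying the parameter spaces, $W_0,\dots,W_{k_0}$ can be chosen in bounded families.

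For a component $S$ of some $\Sigma_i$ with $i\le k_0$, we have $t\ell_X(S)\le A_X(S)\le A_{X''}(S)\le C$. By Lemma \ref{lem:estimates}(1), we can now fix $\eta$ so small that
\[
A_X^{[\tau]}(S)=\At(S)-(\tau-t)\ell_X(S)>0
\]
for all these $S$.

Suppose that $E\subset X$ is exceptional over $W_i$. We claim that its centre lies in $Z_i$. As $K_X^{[\tau]}$ is pulled back from $X'$,
\begin{equation}\label{eq:crepant}
(1-\tau)+\tau\varepsilon(E)=(1-\tau)A_{W_i,\Sigma_i}(E)+\tau A_{\F_{W_i},\Sigma_i^{\ninv}}(E)+\sum_SA_X^{[\tau]}(S)\ord_ES.
\end{equation}
Assume that the centre is not contained in $Z_i$. Then $A_{W_i,\Sigma_i}(E)\ge1$, with strict inequality if the centre is not in $\Sigma_i$. The foliated log discrepancy in \eqref{eq:crepant} is non-negative, since $K_{\F_{W_i}}+\Sigma_i^{\ninv}$ is locally generated by a logarithmic form. If $E$ is not invariant, it dominates the local leaf space, and then this foliated log discrepancy equals $A_{W_i,\Sigma_i}(E)\geq1$. So the right side of \eqref{eq:crepant} exceeds the left side. This proves the claim.

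The claim gives $A_{W_{i+1}}(E)\le A_{W_i}(E)-1$. Hence every divisor of $X$ appears on $W=W_{k_0}$.

\emph{Step 3: recovering $X$.} For a bounded $m$, the divisor $-mK_X$ is Cartier, $f$-ample and $f$-free. So $X$ is the normalised blow-up of $X'$ in the rank one sheaf $f_*\OO_X(-mK_X)$. Let $h\colon W\to X'$ be the natural map, and let $\Sigma$ be the sum of the divisors on $W$ which are exceptional over $X$. Their discrepancies over $X$ are bounded above. So for a bounded integer $b$,
\[
f_*\OO_X(-mK_X)=h_*\OO_W(-mK_W+b\Sigma).
\]
The divisor $\Sigma$ is a union of components of $\Sigma_{k_0}$. Hence these sheaves lie in a bounded family, and so do their normalised blow-ups. This completes the proof of Theorem \ref{thm:bounded}.\qed

\subsection{Some examples}
The following proposition completes the proof of Theorem \ref{thm:B}.

\begin{proposition}\label{prop:product}
Let $X=(Y\times Z)/\Gamma$, where $Y,Z$ are klt Fano varieties and the finite group $\Gamma$ acts diagonally and freely in codimension one. Let $\F$ be induced by $X\to Z/\Gamma$. For any $t$, the structure $(X,\F,t)$ is $t$-K-semistable if and only if $Y$ and $Z$ are K-semistable.
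\end{proposition}

\begin{proof}
The pullback of $L$ is $-K_Y-sK_Z$. Restricting a valuation from $Y\times Z$ to $X$ preserves $\At$ and does not increase $S_L$. It preserves $S_L$ if the valuation is $\Gamma$-invariant. For a valuation pulled back from $Y$, respectively $Z$, the number $\At-S_L$ is its usual $\beta$-invariant, respectively $s$ times that invariant. Since K-semistability can be tested on invariant valuations \cite{Zhu21}, Theorem \ref{thm:C} gives the ``only if'' part.

For the converse we may assume that $\Gamma$ is trivial, and we follow Zhuang \cite{Zhu20}. Let $v$ be divisorial, with restriction $b\ord_F$ to $\C(Z)$, where $F$ lies on a resolution $Z'$. Then $\ell(v)=bA_Z(F)$ and $A_\F(v)=A_{Y\times Z',Y\times F}(v)$.

Take an $m$-basis type divisor compatible with both $v$ and $Y\times F$. Over the generic point of $F$ it has the form $a_m(Y\times F)+D_m$, with $a_m\to sS_{-K_Z}(F)\le sA_Z(F)$. Each graded piece for $Y\times F$ has the form $H^0(-mK_Y)\otimes U$. At most $j\dim U$ members of a basis of it lie in a given $j$-dimensional subspace of $H^0(-mK_Y)\otimes\overline{\C(F)}$, as one sees by projecting to $j$ coordinates. So the restriction of $D_m$ to the geometric generic fibre of $Y\times F\to F$ has log canonical threshold at least $\delta_m(Y)$. By inversion of adjunction, $\delta_m(Y)v(D_m)\le A_\F(v)$. In the limit,
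\[
S_L(v)\le s\ell(v)+A_\F(v)=\At(v).
\]
If $v$ is trivial on $\C(Z)$, argue in the same way over the generic point of $Z$.
\end{proof}

\begin{example}\label{ex:vol}
Let $n\ge2$ and $X_k=(\PP^1)^n/\mu_k$, where $\mu_k$ scales all coordinates. Let $\F$ be tangent to the first $r$ factors. By Proposition \ref{prop:product}, $(X_k,\F,t)$ is $t$-K-semistable for every $t$, and $L^n=2^nn!\,(1-t)^q/k$. The varieties $X_k$ have singularities of type $\frac1k(1,\dots,1)$, so they are unbounded. If $\inf_t\varphi(t)/(1-t)^q=0$, then each $X_k$ satisfies $L^n\ge\varphi(t)$ for some $t$.
\end{example}

\begin{example}\label{ex:pencil}
Let $\F_d$ be given by a general pencil of plane curves of degree $d\ge2$; compare \cite{Pap26} for $d=3$. It is log canonical and $N=\OO(2d)$. For $t=1/d$ we have $L=\OO(1)$ and $\At\ge\frac12A_{\PP^2}\ge S_L$. These structures are $t$-K-semistable of volume $1$, but the foliations $\F_d$ are unbounded.
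\end{example}

\begin{thebibliography}{CLSV26}
\bibitem[Amb05]{Amb05} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).
\bibitem[AI20]{AI20} F. Ambro, A. Ito, \emph{Successive minima of line bundles}, Adv. Math. 365 (2020).
\bibitem[Ber90]{Ber90} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, AMS, 1990.
\bibitem[Bir21]{Bir21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[BJ20]{BJ20} H. Blum, M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).
\bibitem[BL21]{BL21} H. Blum, Y. Liu, \emph{The normalized volume of a singularity is lower semicontinuous}, J. Eur. Math. Soc. 23 (2021).
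\bibitem[BX19]{BX19} H. Blum, C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).
\bibitem[BHJ17]{BHJ17} S. Boucksom, T. Hisamoto, M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).
\bibitem[Bra21]{Bra21} L. Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021).
\bibitem[CP19]{CP19} F. Campana, M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).
\bibitem[Cas+24]{Cas24} P. Cascini, J. Han, J. Liu, F. Meng, C. Spicer, R. Svaldi, L. Xie, \emph{Minimal model program for algebraically integrable adjoint foliated structures}, arXiv:2408.14258.
\bibitem[Cas+25]{Cas25} P. Cascini, J. Han, J. Liu, F. Meng, C. Spicer, R. Svaldi, L. Xie, \emph{On finite generation and boundedness of adjoint foliated structures}, arXiv:2504.10737.
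\bibitem[CLSV26]{CLSV26} P. Cascini, J. Liu, C. Spicer, R. Svaldi, \emph{Birational boundedness of stable families}, arXiv:2604.24106.
\bibitem[Cut13]{Cut13} S. D. Cutkosky, \emph{Multiplicities associated to graded families of ideals}, Algebra Number Theory 7 (2013).
\bibitem[FHX26]{FHX26} Y. Fang, J. Han, M. Xia, \emph{The envelope property for unibranch projective varieties}, arXiv:2611.26301.
\bibitem[Fuj09]{Fuj09} O. Fujino, \emph{Effective base point free theorem for log canonical pairs: Koll\'ar type theorem}, Tohoku Math. J. 61 (2009).
\bibitem[HL10]{HL10} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge, 2010.
\bibitem[Jia20]{Jia20} C. Jiang, \emph{Boundedness of $\Q$-Fano varieties with degrees and alpha-invariants bounded from below}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem[Kol93]{Kol93} J. Koll\'ar, \emph{Effective base point freeness}, Math. Ann. 296 (1993).
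\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge, 2013.
\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[Liu18]{Liu18} Y. Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. 154 (2018).
\bibitem[Pap26a]{Pap26} T. S. Papazachariou, \emph{K-stability of adjoint foliated structures}, arXiv:2605.21995.
\bibitem[Pap26b]{Pap26b} T. S. Papazachariou, \emph{Singularity criteria for K-stability of adjoint foliated structures}, arXiv:2605.28140.
\bibitem[Tem16]{Tem16} M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in Nonarchimedean and tropical geometry, Springer, 2016.
\bibitem[Tru26]{Tru26} A. Trusiani, \emph{A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations}, arXiv:2605.30063.
\bibitem[XZ21]{XZ21} C. Xu, Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).
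\bibitem[Zhu20]{Zhu20} Z. Zhuang, \emph{Product theorem for K-stability}, Adv. Math. 371 (2020).
\bibitem[Zhu21]{Zhu21} Z. Zhuang, \emph{Equivariant K-stability and optimal destabilization}, Invent. Math. 226 (2021).
\end{thebibliography}

\end{document}
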